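# A short proof of the Nabutovsky–Weinberger theorem on deep local minima of diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nabutovsky and Weinberger proved that on every closed manifold of dimension at least five, the metrics with $|\sec|\le1$ and diameter at most $x$ split into many widely separated, non-collapsed families. We give a short proof with a doubly exponential count. It uses no cohomology of arithmetic groups, no homology surgery, no Kolmogorov complexity and no effective approximation by "nice" metrics.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n\ge5$. Let $R_1(M)$ be the Gromov–Hausdorff closure of the metrics with $|\sec|\le1$, taken among metric spaces homeomorphic to $M$. By Cheeger–Gromov compactness its elements are $C^{1,\alpha}$ metrics, volume is continuous on it, and the sets $\{\operatorname{vol}\ge1,\ \operatorname{diam}\le D\}$ are compact.

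An increasing function $\phi$ is *effectively majorizable* if $\phi(x)\le\alpha(\lfloor x\rfloor)$ for some increasing computable $\alpha:\mathbb N\to\mathbb N$. Given $E>0$, a *chain* is a finite sequence in $R_1(M)$ whose consecutive terms satisfy
$$d_{GH}(Y,Y')\le E\exp\bigl(-(n-1)\max(\operatorname{diam}Y,\operatorname{diam}Y')\bigr).$$
Its *height* is the largest diameter of a term.

**Theorem.** *There are $c,E,\varepsilon_0>0$, depending only on $n$, with the following property. Let $\phi(x)\ge x$ be effectively majorizable. For all sufficiently large $x$ there are at least $\exp(\exp(cx))$ smooth metrics on $M$ with $|\sec|\le1$ and diameter at most $x$ such that:*

1. *no two of them are joined by a chain of height at most $\phi(x)$;*
2. *every $Y$ joined to one of them by such a chain has volume at least $\exp(cx)$;*
3. *even the part of $Y$ where the injectivity radius is at least $\varepsilon_0$ has volume at least $\exp(cx)$.*

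This contains the main results of [NW], Theorems A and B, together with both strengthenings in its "Important remark 2". We use the numbering of the arXiv version.

**Theorem A of [NW] follows.** Call two structures equivalent if a chain of height at most $\phi(x)$ joins them. Partition $\{\operatorname{diam}\le x\}$ into its intersections with the classes of our $J$ metrics, and the remainder if it is nonempty. For small $x$, use the trivial partition with $J=0$.

Distinct parts are at distance at least $E\exp(-(n-1)x)$. They cannot be connected by jumps of length at most $E\exp(-(n-1)\phi(x))$ through diameters at most $\phi(x)$. The first $J$ parts consist of structures of volume at least $1$, and $J\ge\exp(x^n)$ for all large $x$. These are assertions (i)–(v) of Theorem A.

**Theorem B of [NW] follows.** Each of our classes is closed, and hence compact by (2). A minimum $\mu$ of diameter on it has diameter at most $x$ and is a local minimum on $R_1(M)$. Jumps of length at most $E\exp(-(n-1)\phi(\operatorname{diam}\mu))$ through diameters at most $\phi(\operatorname{diam}\mu)$ stay in the class. They therefore reach neither a smaller diameter nor another of these minima. Those of these minima with diameter at most $d$ are $E\exp(-(n-1)d)$-separated, so their number is bounded in terms of $d$. Hence the values at the minima are unbounded.

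### Previous results

For manifolds with nonzero Euler characteristic, deep minima go back to Nabutovsky [Na]. The general theorem, with the count $\exp(cx^n)$, is in [NW] and is developed further in [NW2, We]. Weinberger observed that the count is doubly exponential ([We, p. 128]; see the account in [LN]). Lishak and Nabutovsky [LN] proved a version for 4-manifolds with nonzero Euler characteristic, with towers of exponentials in place of computable functions.

The part that [NW] calls the most difficult is the construction of homology spheres that cannot collapse. It combines the Hausmann–Vogel theorem with vanishing theorems for arithmetic groups due to Borel, Borel–Wallach or Clozel. I know of no earlier construction for all $n\ge5$ that avoids such tools. For dimension four see [FM].

### What is new

The contribution is the proof, which makes four simplifications.

- **Homology spheres (§3).** Cut-and-paste gives homology spheres with a finite cover that dominates a product. This replaces the arithmetic groups, the plus construction and homology surgery.
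- **One surgery (§4).** Every test sphere is obtained by one circle surgery on one fixed manifold. Its metric is explicit.
- **No certified nets (§5).** We approximate spaces of bounded curvature from outside by finite metric spaces, and need no rate of convergence. Nikolaev's approximation theorem, used qualitatively, replaces the effective Ricci flow and semialgebraic approximation.
- **One diagonal argument (§6).** It gives the count and the volume bound for all large $x$ at once. It replaces Kolmogorov complexity and the case distinctions on $M$.

From [NW] we keep the use of the halting problem and simplicial volume, graphs of nearby spaces, and connected sums along a tree. Other borrowed ideas are credited where they occur.

## 2. Standard tools

Homology spheres are smooth, oriented and integral. The letter $C$ denotes constants depending only on $n$. Besides textbook topology, group theory and comparison geometry, we use the following.

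**(S) Simplicial volume** [Gr]. Maps do not increase the $\ell^1$-seminorm on real homology. The simplicial volume $\|N\|$ is a homotopy invariant, equal to the seminorm of the image of $[N]$ in $H_*(\pi_1N;\mathbb R)$. For nonorientable $N$ it is defined as half that of the orientation cover. It is multiplicative in finite covers, additive under connected sums in dimension at least three, and positive for closed hyperbolic manifolds. Also $\|N\times N'\|\ge\|N\|\|N'\|$, and $\|N\|\le C\operatorname{vol}N$ if $|\sec|\le1$.

**(A) Amalgams** ([Gr]; [BBF, Theorem 1] and duality). For countable groups and finite $Q$, the inclusion $G_1\to G_1*_QG_2$ preserves the seminorm in degrees at least two.

**(H) Embedding** [Hi, BDM]. Every finitely generated recursively presented group embeds in a finitely presented acyclic group.

**(I) Cheeger's estimate** [HK]. A closed $n$-manifold with $|\sec|\le1$ satisfies
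$$\operatorname{inj}\ge\min\{\pi,\ C^{-1}\operatorname{vol}\cdot\exp(-(n-1)\operatorname{diam})\}.$$

**(N) Approximation** [BN, §§14–15]. A compact geodesic space with locally extendable geodesics and Alexandrov curvature between $-1$ and $1$ is a closed manifold. Its metric is a Lipschitz limit of smooth metrics with $|\sec|\le2$. After rescaling, there is thus a smooth metric $g$ with $|\sec|\le1$ and $d\le d_g\le2d$.

**(P) Stability** [Pe]. There is $\eta(n)>0$ such that two $\eta(n)$-close compact metric spaces of dimension at most $n$, in which all balls of radius less than $1$ are contractible, are homotopy equivalent.

**(V) Volume continuity** ([BGP, §10] and Gromov precompactness). On complete pointed $n$-manifolds with $\sec\ge-1$, the volume of the unit ball is uniformly continuous in the pointed Gromov–Hausdorff distance.

We also need a relative form of Kervaire's elementary construction [Ke].

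**Lemma 1.** *Let $\Sigma$ be a homology $n$-sphere with $n\ge5$. Let $G$ be finitely presented with $H_2(G)=0$, and let $f:\pi_1\Sigma\to G$ be a homomorphism. There is an oriented cobordism $W$ from $\Sigma$ to a connected manifold $X$ such that $\pi_1X=\pi_1W=G$, the inclusion of $\Sigma$ induces $f$, and $H_*(W,\Sigma)$ is $H_1(G)$ concentrated in degree one.*

*Proof.* Attach to $\Sigma\times[0,1]$ a 1-handle for each generator of $G$. Attach 2-handles for the relators of $G$, and for the relations $g=f(g)$ with $g$ a generator of $\pi_1\Sigma$. Choose the framings so that the result $W'$ is spin.

The group $H_2(W')=H_2(W',\Sigma)$ is free abelian. Since $H_2(G)=0$, Hopf's theorem shows that it consists of spherical classes. Seen from its top boundary, $W'$ has only handles of index at least four. Hence a basis is represented by disjoint embedded 2-spheres in that boundary. Their normal bundles are trivial because $w_2=0$.

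Attaching 3-handles along these spheres gives the required homology. All dual handles have index at least three, so $\pi_1X=\pi_1W$. ∎

If $G$ is also perfect, duality shows that $X$ is a homology sphere.

Throughout, $Q=SL_2(\mathbb F_5)$ is the fundamental group of the Poincaré sphere. It has order $120$, and $H_1(Q)=H_2(Q)=0$. We write $\Gamma\wr Q=\Gamma^{120}\rtimes Q$ for the regular wreath product.

## 3. Homology spheres of positive simplicial volume

Let $Z$ be a homology $n$-sphere. Let $F\subset Z$ be a closed connected oriented submanifold of dimension $k\in\{2,3\}$ and codimension at least three. Its normal bundle has $w_1=w_2=0$ and is therefore trivial. Choose a tubular neighbourhood $F\times\mathbb D^{n-k}$.

Let $\Sigma$ be a homology $(n-k)$-sphere, and let $\Sigma^\circ$ be $\Sigma$ minus an open disc. To *graft $\Sigma$ along $F$* is to form
$$Z'=\bigl(Z\setminus(F\times\operatorname{int}\mathbb D^{n-k})\bigr)\cup(F\times\Sigma^\circ).$$
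A map $\Sigma^\circ\to\mathbb D^{n-k}$ that is the identity on the boundary is a homology equivalence. By Mayer–Vietoris, so is the induced map $Z'\to Z$. Thus $Z'$ is a homology sphere.

A finite connected cover $\widetilde Z\to Z$ pulls back to a cover $\widetilde Z'\to Z'$, obtained by grafting along all components of the preimage of $F$. Each component $\widetilde F$ defines a *collapse map*
$$\kappa:\widetilde Z'\to\Sigma.$$
It is the projection on $\widetilde F\times\Sigma^\circ$, and it sends everything else into the complementary disc of $\Sigma$.

**Lemma 2.** *Suppose that $\rho:\widetilde Z\to B$ is a map to a closed oriented $k$-manifold with $\deg(\rho|_{\widetilde F})\ne0$. If $\|B\|>0$ and $\|\Sigma\|>0$, then $\|Z'\|>0$.*

*Proof.* Homotope $\rho$ to be constant on the normal discs of $\widetilde F$, and let $\rho'$ be its composite with $\widetilde Z'\to\widetilde Z$. Over $B\times\operatorname{int}\Sigma^\circ$, the map
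$$(\rho',\kappa):\widetilde Z'\to B\times\Sigma$$
is $\rho|_{\widetilde F}\times\mathrm{id}$. It therefore has nonzero degree, and (S) applies. ∎

**Proposition 3.** *For $n=3$ and every $n\ge5$ there is a homology $n$-sphere of positive simplicial volume.*

*Proof.* For $n=3$ take a hyperbolic homology sphere $H$, such as $1/k$ surgery on the figure-eight knot for large $k$ [Th]. It remains to pass from $n-2$ to $n$ for $n\ge5$, and to treat $n=6$.

*From $n-2$ to $n$.* The triangle group $\Delta=\langle a,b\mid a^2,b^3,(ab)^7\rangle$ is perfect. It has a finite-index subgroup $\Lambda=\pi_1B$, where $B$ is a closed oriented hyperbolic surface. The group $P=\Delta\wr Q$ is also perfect. Its universal central extension $\widehat P$ is finitely presented and has $H_1=H_2=0$. By Lemma 1 applied to $S^n$, we have $\widehat P=\pi_1Z$ for a homology $n$-sphere $Z$.

Let $\widetilde Z$ be the finite cover corresponding to the preimage of $\Lambda^{120}$. Let $\rho:\widetilde Z\to B$ induce the projection to the first factor.

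Map $F=B\#(-B)$ to $B\vee B\subset B^{120}$, using the first two factors. These factors are conjugate in $P$, so $[F]$ maps to zero in $H_2(P)$. This class is the obstruction to lifting $\pi_1F\to P$ to $\widehat P$, so a lift exists. Realize it by a map $F\to Z$, which is an embedding after perturbation because $n\ge5$.

The embedding lifts to $\widetilde Z$, and $\rho$ has degree one on the lift. Graft a homology $(n-2)$-sphere of positive simplicial volume along $F$ and apply Lemma 2.

*Dimension six.* Let $U$ be the connected sum of two Poincaré spheres with an open ball removed, and let $S\subset U$ be the sum sphere. The fold map $Q*Q\to Q$ defines a finite cover $\widetilde U$, made of two connected pieces joined along $120$ lifts of $S$. So some circle $\widetilde L\subset\widetilde U$ meets one lift $\widetilde S$ transversely in exactly one point. By general position, it projects injectively to a circle $L$ transverse to $S$.

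Since $U$ is acyclic, the double $Z$ of $U\times U$ is a homology 6-sphere. It is covered by the double $\widetilde Z$ of $\widetilde U\times\widetilde U$. The submanifolds $F_1=L\times S$ and $F_2=S\times L$ are transverse. Their lifts $\widetilde F_1=\widetilde L\times\widetilde S$ and $\widetilde F_2=\widetilde S\times\widetilde L$ meet exactly once.

Graft $H$ along $F_1$, using a tubular neighbourhood that meets $F_2$ in fibres. Replacing these fibres by copies of $H^\circ$ turns $F_2$ into a closed connected oriented 3-manifold $F\subset Z'$. It turns $\widetilde F_2$ into a lift $\widetilde F$ that meets $\widetilde F_1\times H^\circ$ in exactly one fibre.

The collapse map $\widetilde Z'\to H$ of $\widetilde F_1$ therefore has degree $\pm1$ on $\widetilde F$. Graft $H$ a second time, along $F$, and apply Lemma 2 with $B=H$. ∎

## 4. Test manifolds

Fix a standard enumeration of Turing machines. Let $\mathrm{Halt}$ be the set of binary words $0^e1i$ such that machine number $e$ halts on input $(e,i)$. Here $i$ is any binary word. This set is recursively enumerable.

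**Proposition 4.** *There are $\sigma,C_1>0$ depending only on $n$, a constant $C_M$, and closed Riemannian $n$-manifolds $N(u,m)$, indexed by binary words $u$ and integers $m\ge2$, such that:*

1. *if $u\in\mathrm{Halt}$, then $N(u,m)$ is diffeomorphic to $M$;*
2. *if $u\notin\mathrm{Halt}$, then $\|N(u,m)\|\ge\|M\|+m\sigma$;*
3. *$|\sec|\le1$, $\operatorname{vol}\ge1$, and $\operatorname{diam}\le C_1\log(m+|u|)+C_M$;*
4. *an algorithm produces from $(u,m,j)$ a finite metric space with rational distances within $1/j$ of $N(u,m)$.*

*Proof.* **The group.** Read binary words as words in $g_0,g_1$, and put
$$w_u=[ug_2u^{-1},g_3],\qquad A_0=\langle g_0,g_1,g_2,g_3\mid w_u\ \ (u\in\mathrm{Halt})\rangle.$$
This is an HNN extension of a free group, with stable letter $g_3$. The elements $ug_2u^{-1}$ are freely independent. By Britton's lemma, $w_u$ has infinite order when $u\notin\mathrm{Halt}$.

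By (H), embed $A_0\times Q$ in a finitely presented acyclic group $A$. Set
$$K=\langle A\times A,\ t\mid t(g,1)t^{-1}=(1,g)\ \ (g\in A)\rangle,\qquad \hat g=(g,g).$$
This kind of extension is familiar from work on higher-dimensional knot groups; compare [GGS]. The group $K$ is finitely presented and has three properties.

- $H_2(K)=0$, and $H_1(K)=\mathbb Z$ is generated by $t$. This follows from Mayer–Vietoris.
- Killing $t$ kills $K$, because $A$ is perfect.
- If $g$ has infinite order, then $t,\hat g$ freely generate a free group. This follows from Britton's lemma, since no nonzero power of $\hat g$ lies in $A\times1$ or $1\times A$.

Take a homology $n$-sphere $\Sigma$ with $\|\Sigma\|>0$, and let $\Gamma=\pi_1\Sigma$. Since $H_1$ and $H_2$ vanish for $\Gamma$ and $Q$, they vanish for $\Gamma\wr Q$. Killing $Q$ kills $\Gamma\wr Q$, because $\Gamma$ is perfect.

Let $K'$ be a second copy of $K$, and regard $Q$ as a subgroup of $A\times1\subset K$. Define
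$$G=(\Gamma\wr Q)*_QK*_{\,t=\hat g_2'}K',\qquad G_u=G/\langle\!\langle (t')^{-1}\hat w_u\rangle\!\rangle.$$
Such crosswise identifications appear in the work of Bridson [Br] and in [LN]. Mayer–Vietoris gives $H_2(G)=0$ and $H_1(G)=\mathbb Z$. The added relator generates $H_1(G)$.

If $u\in\mathrm{Halt}$, the relator kills $t'$, and then successively $K'$, $t$, $K$, $Q$ and $\Gamma\wr Q$. So $G_u=1$.

If $u\notin\mathrm{Halt}$, then $(t,\hat w_u)$ and $(\hat g_2',t')$ are bases of free subgroups of rank two. Hence
$$G_u=(\Gamma\wr Q)*_Q\bigl(K*_{\mathbb Z*\mathbb Z}K'\bigr).\tag{$*$}$$

**The spheres.** Apply Lemma 1 to the inclusion $\Gamma\to\Gamma\wr Q\to G$ of the first factor. This gives a cobordism $W$ from $\Sigma$ to a manifold $X$, both independent of $u$.

Attach a 2-handle to $W$ along a loop in $X$ representing $(t')^{-1}\hat w_u$. The result is a homology cobordism from $\Sigma$ to a homology sphere $\Sigma_u$ with fundamental group $G_u$. The classes $[\Sigma]$ and $[\Sigma_u]$ have the same image in $H_n(G_u)$.

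If $u\in\mathrm{Halt}$, then $\Sigma_u$ is a homotopy sphere. By the h-cobordism theorem, $\Sigma_u\#(-\Sigma_u)$ is diffeomorphic to $S^n$.

Suppose $u\notin\mathrm{Halt}$. Take the image of $[\Sigma]$ in $H_n(\Gamma\wr Q)$, transfer it to $\Gamma^{120}$, and project to the first factor. This recovers its image in $H_n(\Gamma)$. The transfer has norm at most $120$, so (S), (A) and $(*)$ give
$$\|\Sigma_u\|\ge\sigma:=\|\Sigma\|/120.$$

Let $N(u,m)$ be the connected sum of $M$ with $m$ copies of $\Sigma_u\#(-\Sigma_u)$. Then (1) and (2) hold. For nonorientable $M$, apply additivity to the orientation cover.

**The metric.** The relator is a word of length $\ell=4|u|+5$ in five fixed elements of $G$. A neighbourhood of a bouquet representing them in $X$ is a planar surface times $\mathbb D^{n-2}$. Since $\mathbb D^{n-2}$ contains $\mathbb D^{n-3}\times S^1$, we obtain an embedding
$$\Omega\times\mathbb R/\mathbb Z\subset X.$$
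Here $\Omega\subset\mathbb R^{n-1}$ is a compact domain carrying the five elements. The circle factor is contractible in $X$, and the complement of the image is connected.

Fix smooth based loops in $\Omega$ for the five elements, parametrized by $[0,1]$ and constant near the endpoints. After scaling $\Omega$, fix a smooth $h:\Omega\to[0,1]$ that vanishes near $\partial\Omega$ and equals $1$ within distance $3$ of the loops. Fix a metric on $X$ that is $dq^2+d\theta^2$ on $\Omega\times\mathbb R/\mathbb Z$ and contains a Euclidean unit ball elsewhere.

Given $u$, stretch the circle factor by changing the metric to
$$dq^2+\ell^{2h(q)}d\theta^2.$$
Its curvature is determined by $\operatorname{Hess}(\ell^h)/\ell^h$, and so is $O(\log^2\ell)$.

Concatenate the fixed loops to spell the relator, obtaining $\beta:\mathbb R/\ell\mathbb Z\to\Omega$. The map
$$(y,s)\longmapsto(\beta(s)+y,\ s/\ell),\qquad |y|\le3,\quad s\in\mathbb R/\ell\mathbb Z,$$
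embeds a tube, since its last coordinate determines $s$. The core of the tube represents the relator. On the tube the metric is $|dy+\beta'(s)ds|^2+ds^2$. It is uniformly positive definite, and its coefficients and their derivatives are bounded independently of $u$.

With a fixed cutoff in $1\le|y|\le2$, interpolate to the product metric $d|y|^2+g_{S^{n-2}}+ds^2$ near $|y|=1$. The curvature stays bounded. Remove $|y|<1$ and glue in $\mathbb D^2\times S^{n-2}$. For $\mathbb D^2$ take a fixed disc with cylindrical end $[0,1]\times\mathbb R/\mathbb Z$, and change the metric on that end to $dv^2+\ell^{2\chi(v)}d\theta^2$. Here $\chi$ is a fixed cutoff rising from $0$ to $1$.

We obtain a metric on $\Sigma_u$ with curvature $O(\log^2\ell)$. Its diameter is $O(1)$. Indeed, one can leave the glued piece radially, and then move radially at constant $\theta$ to the unchanged part of $X$. Scaling by $C\log\ell$ gives $|\sec|\le1$ and diameter $O(\log\ell)$.

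Give $M$ a fixed metric with $|\sec|\le1$ containing a Euclidean unit ball. Join the $2m+1$ summands along a binary tree of depth $O(\log m)$. Use a fixed neck at each edge, and a fixed sphere containing three disjoint Euclidean unit balls at each branching. Rescaling by a constant depending only on $n$ gives (3).

**Computability.** The construction uses finitely many fixed manifolds, embeddings, metrics and functions, and we choose them computable. To do so, present each fixed closed manifold as a nonsingular real algebraic set over the real algebraic numbers, by Nash–Tognoli and Tarski–Seidenberg. Replace embeddings by rational polynomial approximations followed by nearest-point projection, and patch metrics with explicit cutoffs.

The formulas above then give a finite atlas of $N(u,m)$ with computable transition maps and metric coefficients. Polygonal paths on fine grids compute its distances to any precision. This proves (4). ∎

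## 5. Bounded curvature through finite metric spaces

Fix $b=b(n)>0$ such that, when $|\sec|\le1$, a ball of radius $r/2$ has volume at least $br^n$ for $r\le\min(1,\operatorname{inj})$. For a large integer $a=a(n)$, choose a computable sequence of integers $k_D$ with
$$a\exp((n-1)D)\le k_D\le2a\exp((n-1)D),\qquad D=1,2,\dots$$
Put $r_D=1/k_D$. By (I) and volume comparison, we can choose $a$ so that
$$|\sec|\le1,\quad \operatorname{vol}\ge\tfrac12,\quad \operatorname{diam}\le D+1
\quad\Longrightarrow\quad \operatorname{inj}\ge10r_D,\quad \operatorname{vol}\le\tfrac12bk_D.\tag{$**$}$$

Write $|yz|$ for distance. For a positive integer $V$, let $\mathcal C(D,V)$ consist of the compact metric spaces of diameter at most $D$ satisfying the following conditions.

**(a)** For each integer $k\ge k_D$, among any $Vk^n+1$ points some two are at distance at most $1/k$.

**(b)** Any $y,z$ have a midpoint $p$ such that, for every $q$ with $\operatorname{diam}\{q,y,z\}<r_D$,
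$$\cos|qy|+\cos|qz|\le2\cos|qp|\cos\tfrac{|yz|}2,$$
$$\cosh|qy|+\cosh|qz|\le2\cosh|qp|\cosh\tfrac{|yz|}2.$$

**(c)** If $|yp|<r_D$, then $p$ is a midpoint of $y$ and some point $z$.

The inequalities in (b) are the median comparisons with curvature $1$ and $-1$. Taking $q$ to be a second midpoint shows that midpoints are unique when $|yz|<r_D$. So these spaces are geodesic, have curvature between $-1$ and $1$, and have locally extendable geodesics. Thus (N) applies to them.

**Lemma 5.** *There are $\lambda,C_2>0$ and a rational $\varepsilon>0$, depending only on $n$, such that the following hold with $\delta_D=\varepsilon r_D$.*

1. *Let $Y$ be a closed $n$-manifold with $|\sec|\le1$, or an element of $R_1(M)$. If $\operatorname{diam}Y\le D$ and $\operatorname{vol}Y\ge1$, then $Y\in\mathcal C(D,k_D)$. If also $\operatorname{vol}Y<bV$, then $Y\in\mathcal C(D,V)$.*
2. *Spaces $Y\in\mathcal C(D,V)$ and $Y'\in\mathcal C(D',V')$ at distance at most $4\delta_{\max(D,D')}$ are homotopy equivalent.*
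3. *If $Y\in\mathcal C(D,V)$ is homotopy equivalent to a closed $n$-manifold $N$, then $\|N\|\le C_2V$.*
4. *Let $Y,Y'\in R_1(M)$, with $\operatorname{diam}Y\le D$, $\operatorname{vol}Y\ge1$ and $d_{GH}(Y,Y')\le\delta_D$. Then $\operatorname{vol}Y'\ge\lambda\operatorname{vol}Y$.*

*Proof.* (1) For smooth metrics, $(**)$ gives (a) by packing disjoint balls, (b) by triangle comparison, and (c) by extending geodesics. All three conditions pass to limits.

(2) Geodesics shorter than $r_D$ are unique, and so depend continuously on their endpoints. Hence balls of radius less than $r_D$ are contractible. Condition (a) bounds the dimension by $n$. Rescale by $1/r_{\max(D,D')}$ and apply (P).

(3) By (N), $Y$ is a closed manifold. Its mod 2 homology shows that it has dimension $n$. By (a), its Hausdorff $n$-measure is at most $CV$. Apply (S) to the smooth metric supplied by (N).

(4) By approximation it suffices to consider smooth metrics. Rescale both by $1/r_D$. A maximal 3-separated subset of $Y$ has at least $\operatorname{vol}Y/C$ points. By $(**)$, the unit balls about them have volume at least $b$. For small $\varepsilon$, the corresponding unit balls in $Y'$ are disjoint, and by (V) they have volume at least $b/2$. ∎

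**Lemma 6.** *An algorithm produces from $(D,V,j)$ a finite list $\mathcal L_j(D,V)$ of finite rational metric spaces such that:*

1. *every member of $\mathcal C(D,V)$ is within $1/j$ of a listed space;*
2. *for every $\eta>0$ and all sufficiently large $j$, every listed space is within $\eta$ of a member of $\mathcal C(D,V)$.*

*Proof.* Each of (b), (c) and the instances of (a) says that a nonnegative *defect* vanishes. The defect of (a) for a given $k$ is the supremum, over $(Vk^n+1)$-tuples, of $(\text{least distance}-1/k)_+$. The defect of (b) is
$$\sup_{y,z}\inf_p\sup_q\ \max\Bigl\{\mu,\ \min\bigl(r_D-\operatorname{diam}\{q,y,z\},\ \nu\bigr)\Bigr\}.$$
Here $\mu=\bigl||yp|-\tfrac12|yz|\bigr|+\bigl||zp|-\tfrac12|yz|\bigr|$, and $\nu$ is the larger of the two differences "left side minus right side" in (b). The defect of (c) is
$$\sup_{y,p}\inf_z\ \min\{(r_D-|yp|)_+,\ \mu\}.$$

Enumerate the defects as $\Phi_1,\Phi_2,\dots$. They can be computed to any precision on finite rational spaces. Comparing tuples through a correspondence shows that they are Lipschitz for $d_{GH}$ on spaces of diameter at most $D$, with a common computable integer constant $\Lambda_D$.

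List all metric spaces with at most $V(jk_D)^n$ points whose distances are multiples of $1/j$ not exceeding $D$. Compute $\Phi_1,\dots,\Phi_j$ on each to accuracy $1/j$. Keep those for which all computed values are at most $(\Lambda_D+1)/j$.

Given $Y\in\mathcal C(D,V)$, take a maximal subset with distances greater than $1/(jk_D)$, and round its distances up to multiples of $1/j$. Rounding up preserves the triangle inequality. The resulting space is within $1/j$ of $Y$, so it is kept. This proves (1).

Along any sequence of kept spaces with $j\to\infty$, every defect tends to zero. The defects of (a) make the sequence uniformly totally bounded. A subsequence therefore converges, and its limit lies in $\mathcal C(D,V)$. This proves (2). ∎

## 6. The diagonal argument

We now prove parts (1) and (2) of the Theorem. Put $E=\varepsilon\exp(-(n-1))/(2a)$. Consecutive terms of a chain then satisfy
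$$d_{GH}(Y,Y')\le\delta_{\max(\lceil\operatorname{diam}Y\rceil,\lceil\operatorname{diam}Y'\rceil)}.$$
Fix a rational $\tau=\tau(n)>0$ with $C_2\tau<\sigma$, and a computable majorant $\alpha$ of $\phi$.

**The machine.** On input $(e,i)$, let
$$m=|i|,\qquad T=\alpha(m),\qquad V=\lfloor\tau m\rfloor.$$
Only large $m$ will matter. Order the binary words of length $m$ lexicographically, and for each such word $i'$ write $N_{i'}=N(0^e1i',m)$.

For each integer $j\ge2/\delta_T$ in turn, the machine builds a finite graph with these vertices:

- the spaces in $\mathcal L_j(D,k_D)$ for $1\le D\le T$, labelled $D$;
- the spaces in $\mathcal L_j(D,V)$ for $1\le D\le T$, labelled $D$ and called *small*;
- for each $i'$, a finite rational space $F_{i'}$ within $1/j$ of $N_{i'}$, labelled $T$.

It joins vertices labelled $D,D'$ when their distance is at most $2\delta_{\max(D,D')}$. This can be decided exactly, by checking finitely many correspondences. The machine halts if the component of $F_i$ contains no small vertex and no $F_{i'}$ with $i'<i$.

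From now on, let $e$ be the number of this machine. Given $x$, put $m=\lceil\exp(x/(2C_1))\rceil$. For all sufficiently large $x$ and all $i$ of length $m$, we have
$$\operatorname{diam}N_i\le x\le m,\qquad \phi(x)\le T,\qquad \lambda bV\ge1.$$
In particular, $N_i\in\mathcal C(T,k_T)$.

**Step 1. The machine halts on $(e,i)$ for every $i$ of length $m$.**

Otherwise take the first $i$ on which it does not halt. By Proposition 4, $N_{i'}$ is diffeomorphic to $M$ for all $i'<i$, whereas
$$\|N_i\|\ge\|M\|+m\sigma>\max(\|M\|,\ C_2V).$$

By Lemma 6(2), for large $j$ we can assign to every vertex a space within $\delta_T$ of it in the corresponding class $\mathcal C$. We assign $N_{i'}$ to $F_{i'}$ for every $i'$. By Lemma 5(2), adjacent vertices receive homotopy equivalent spaces. So all spaces assigned to the component of $F_i$ are homotopy equivalent to $N_i$.

By the displayed inequality and Lemma 5(3), this component contains no small vertex and no $F_{i'}$ with $i'<i$. The machine therefore halts, a contradiction.

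It follows that all $2^m$ manifolds $N_i$ are diffeomorphic to $M$. They are the metrics of the Theorem.

**Step 2. These metrics are separated and cannot collapse.**

Fix $i$, and consider the graph at the stage $j$ when the machine halts. Let $N_i=Y_0,\dots,Y_s$ be a chain of height at most $\phi(x)$. Assume first that all its terms have volume at least $1$.

By Lemmas 5(1) and 6(1), each $Y_l$ is within $1/j$ of a vertex labelled $\lceil\operatorname{diam}Y_l\rceil$. Since $2/j\le\delta_T$, these vertices, preceded by $F_i$, form a path.

If $\operatorname{vol}Y_s<bV$, the last vertex can be chosen small. If $Y_s=N_{i'}$ with $i'<i$, the path extends to $F_{i'}$. Both are excluded by the halting condition. Thus
$$\operatorname{vol}Y_s\ge bV,\qquad Y_s\ne N_{i'}\quad(i'<i).$$

By Lemma 5(4), any further term of the chain has volume at least $\lambda bV\ge1$. Since $\operatorname{vol}Y_0\ge1$, induction shows that the assumption on volumes always holds.

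Finally, take $c=1/(4C_1)$. For large $x$ we have $2^m\ge\exp(\exp(cx))$ and $bV\ge\exp(cx)$. This proves (1) and (2). ∎

## 7. The thick part

Part (3) only requires a different meaning of "small". We use two further standard facts about closed $n$-manifolds with $|\sec|\le1$.

- There is $\varepsilon_1(n)>0$ with $\|N\|\le C\operatorname{vol}\{\operatorname{inj}\ge\varepsilon_1\}$ [Gr, p. 14].
- If $\operatorname{vol}B(p,3)\ge v$, then $\operatorname{inj}(p)$ has a positive lower bound depending only on $n$ and $v$ [CGT, Theorem 4.7].

Let $\vartheta=\vartheta(n)>0$ be a small rational number. Call $Y\in\mathcal C(D,k_D)$ *rich* if it has $V$ points at mutual distances greater than $2$, each of whose open unit balls contains $\lceil\vartheta k_D^n\rceil$ points at mutual distances greater than $r_D$.

Failure to be rich is the vanishing of one more Lipschitz defect: the supremum, over configurations, of the positive part of the least slack in these strict inequalities. So Lemma 6 applies to the class of spaces in $\mathcal C(D,k_D)$ that are not rich. Use its lists as the small vertices.

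*If an $n$-dimensional $Y$ is not rich, then $\|Y\|\le CV$.* Take $g$ as in (N). By the first fact and volume comparison, there are at least $\|Y\|/C$ points with $\operatorname{inj}_g\ge\varepsilon_1$ and mutual $g$-distances greater than $4$. Their unit $g$-balls have volume at least $1/C$. For small $\vartheta$, each such ball therefore contains $\lceil\vartheta k_D^n\rceil$ points at mutual $g$-distances greater than $2r_D$. Since $d\le d_g\le2d$ and $Y$ is not rich, there are fewer than $V$ centres.

*If $Y\in R_1(M)$ is rich and has volume at least $1$, then $\operatorname{vol}\{\operatorname{inj}\ge\varepsilon_0\}\ge b'V$, where $\varepsilon_0,b'>0$ depend only on $n$.* The configuration persists in nearby smooth metrics. By $(**)$, the balls of radius $2$ about its $V$ centres have volume at least $b\vartheta$. The second fact bounds the injectivity radius below on the $V$ disjoint unit balls, and hence bounds their volumes below. Both bounds pass to the limit $Y$.

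Now repeat §6 with these small vertices, a smaller $\tau$, and $b'$ in place of $b$. In Step 1, the first statement replaces Lemma 5(3). Step 2 then shows that every term of every chain in question is rich. The second statement gives (3), together with (1) and (2). ∎

## References

[BBF] M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini, M. B. Pozzetti, *Isometric embeddings in bounded cohomology*, J. Topol. Anal. 6 (2014); arXiv:1305.2612.

[BDM] G. Baumslag, E. Dyer, C. F. Miller III, *On the integral homology of finitely presented groups*, Topology 22 (1983).

[BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992).

[BN] V. Berestovskij, I. Nikolaev, *Multidimensional generalized Riemannian spaces*, in Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.

[Br] M. Bridson, *The complexity of balanced presentations and the Andrews–Curtis conjecture*, preprint, 2015.

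[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[FM] K. Fujiwara, J. Manning, *Simplicial volume and fillings of hyperbolic manifolds*, Algebr. Geom. Topol. 11 (2011), 2237–2264.

[GGS] F. González-Acuña, C. Gordon, J. Simon, *Unsolvable problems about higher-dimensional knots and related groups*, Enseign. Math. 56 (2010).

[Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982), 5–99.

[Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. A 262 (1961).

[HK] E. Heintze, H. Karcher, *A general comparison theorem with applications to volume estimates for submanifolds*, Ann. Sci. École Norm. Sup. 11 (1978).

[Ke] M. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. Amer. Math. Soc. 144 (1969).

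[LN] B. Lishak, A. Nabutovsky, *Sizes of spaces of triangulations of 4-manifolds and balanced presentations of the trivial group*, arXiv:1610.06130.

[Na] A. Nabutovsky, *Disconnectedness of sublevel sets of some Riemannian functionals*, Geom. Funct. Anal. 6 (1996).

[NW] A. Nabutovsky, S. Weinberger, *Variational problems for Riemannian functionals and arithmetic groups*, Publ. Math. IHÉS 92 (2000), 5–62; arXiv:math/9711225.

[NW2] A. Nabutovsky, S. Weinberger, *The fractal nature of Riem/Diff I*, Geom. Dedicata 101 (2003).

[Pe] P. Petersen, *A finiteness theorem for metric spaces*, J. Differential Geom. 31 (1990), 387–395.

[Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.

[We] S. Weinberger, *Computers, Rigidity, and Moduli*, Princeton University Press, 2005.
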